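# A short proof of the Guan–Li convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Li proved that the flow $\partial_tX=(n\phi'-uH)\nu$ deforms every closed star-shaped hypersurface of a space form into a sphere, exponentially fast in $C^\infty$. We give a short proof that treats the three space forms together. In the radial volume coordinate $v$, the flow is the diffusion equation $v_t=\operatorname{div}(\nabla v/W)$. A three-line computation shows that $\max W$ does not increase, and the Poincaré inequality then gives convergence, as it does for the heat equation.

## 1. Introduction

Let $N^{n+1}$ be $\mathbb R^{n+1}$, $\mathbb H^{n+1}$ or $\mathbb S^{n+1}$. In polar coordinates about an origin, its metric is $dr^2+\phi(r)^2\sigma$ on $I\times\mathbb S^n$, where $\sigma$ is the round metric. Respectively, $\phi=r,\ \sinh r,\ \sin r$ and $I=(0,\infty),\ (0,\infty),\ (0,\pi)$. In every case $\phi'^2-\phi\phi''=1$, so

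$$
(\phi'/\phi)'=-1/\phi^2,\qquad (\phi\phi')'=2\phi'^2-1. \tag{1}
$$

As in [GL], a closed hypersurface is *star-shaped* if it is the graph $r=\rho(x)$ of a smooth function $\rho:\mathbb S^n\to I$. Let $\nu$ be its outward unit normal, $H$ the sum of its principal curvatures, and $u=\langle\phi\,\partial_r,\nu\rangle>0$ its support function. The Guan–Li flow is

$$
\partial_tX=(n\phi'-uH)\,\nu. \tag{2}
$$

**Theorem 1** (Guan–Li [GL, Theorem 1.1]). *Let $n\ge2$, and let $M_0\subset N^{n+1}$ be a smooth closed star-shaped hypersurface. Then (2) has a smooth star-shaped solution for all $t\ge0$ starting at $M_0$, and it converges exponentially in $C^\infty$ to a geodesic sphere. Precisely, there are $r_\infty\in I$ and $\alpha>0$ such that*

$$
\|\rho(\cdot,t)-r_\infty\|_{C^k(\mathbb S^n)}\le C_ke^{-\alpha t}\qquad\text{for all }k\ge0,\ t\ge0.
$$

There is no curvature assumption on $M_0$, and in $\mathbb S^{n+1}$ it need not lie in a hemisphere.

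### Earlier proofs

The equation for $\rho$ is quasilinear, so classical parabolic theory gives all higher estimates once the gradient is bounded. The work lies in the gradient bound and the convergence.

Guan and Li [GL] apply the maximum principle to $|\nabla\rho|^2/\phi^2$. A second-order term with no sign appears, and completing a square absorbs it in $\mathbb R^{n+1}$ and $\mathbb S^{n+1}$. In $\mathbb H^{n+1}$ this fails for large radii. There they obtain the gradient bound from the evolution equation of $H$. For convergence they use the second Minkowski identity, the monotonicity of area and an asymptotic umbilicity argument.

The simplest earlier proof I know is that of Guan, Li and Wang [GLW, §3], which covers a class of warped products. They apply the maximum principle to $|\nabla\rho|^2$ and obtain its boundedness and decay together, with no case distinction. The term with no sign is still present. They diagonalize the Hessian in an adapted frame, complete squares, and regroup the remaining polynomial in $\phi,\phi',\phi'',|\nabla\rho|$ to find its sign. The computation takes about a dozen displays, several of them many lines long.

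Li and Pan [LP] and Flynn and Reznikov [FR] treat more general conformal vector fields. Their main theorems assume $\phi'>0$, which in $\mathbb S^{n+1}$ confines the hypersurface to a hemisphere. Cant [C] treats curves.

### What is new

Put

$$
W=\sqrt{\phi(\rho)^2+|\nabla\rho|^2},\qquad v=\int_0^\rho\phi(r)^n\,dr .
$$

The proof rests on two observations.

1. **The flow is exactly $v_t=\operatorname{div}(\nabla v/W)$.** The divergence form in [GL, §5.3] has a source term and is used only for regularity. With no source term, any upper bound for $W$ gives exponential decay in one line.
2. **The maximum of $W$ does not increase.** The term with no sign in [GL] and [GLW] comes from differentiating the diffusion coefficient $1/W$. At a maximum of $W$ that derivative is zero, so the term never appears.

The proof therefore needs no adapted frame, no completion of squares and no case distinction. It also uses no curvature evolution equation and no Minkowski identity.

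The general methods are classical: Bernstein's maximum principle method for gradients (compare [EH] for mean curvature flow of graphs), and the energy method for the heat equation. The function $W$ occurs in [GLW] as an abbreviation. To my knowledge, the proof obtained from observations 1 and 2 is new.

Section 3 contains the complete proof. Section 4, which is not needed for Theorem 1, shows that the same argument gives the sharp rate and extends to warped products.

## 2. The quoted parabolic theory

Besides the weak maximum principle, Bochner's formula, and the Poincaré and Sobolev inequalities, we use one textbook result. Guan and Li use the same result in [GL, §5.3].

**Fact.** *Let $B$ be a closed Riemannian manifold and $I$ an open interval. Consider*

$$
\rho_t=\operatorname{div}A(\rho,\nabla\rho)+b(\rho,\nabla\rho),
$$

*where $A(r,p)$ and $b(r,p)$ are smooth on $I\times TB$ and $\partial A/\partial p$ is positive definite. For every smooth $\rho_0:B\to I$ there is a unique smooth solution on a maximal interval $[0,T)$. If $(\rho,\nabla\rho)$ stays in a compact subset of $I\times TB$, then $T=\infty$ and each derivative of $\rho$ is bounded on $B\times[0,\infty)$.*

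This is short-time existence together with the interior Hölder estimate for the gradient and the Schauder estimates, applied in coordinate cylinders of a fixed size. See [LSU, Chapters IV–V] or [L, Chapters IV, VIII, XII].

## 3. Proof of Theorem 1

The operators $\nabla,\operatorname{div},\Delta$ and all integrals refer to the fixed sphere $(\mathbb S^n,\sigma)$. The functions $\phi,\phi'$ are evaluated at $\rho$ unless another argument is shown. We write $q=|\nabla\rho|^2$, so that $W^2=\phi^2+q$.

### Step 1. The flow is a diffusion equation

The vector field

$$
\nu(r,x)=\frac{\phi(\rho(x))}{W(x)}\,\partial_r-\frac1{\phi(r)}\,\frac{\nabla\rho(x)}{W(x)}
$$

has unit length on all of $I\times\mathbb S^n$, and on the graph it is the outward normal. Hence $H$ is its divergence with respect to the volume form $\phi(r)^n\,dr\,d\sigma$, evaluated at $r=\rho$. This gives

$$
H=\frac{n\phi'}{W}-\frac1\phi\operatorname{div}\frac{\nabla\rho}{W},\qquad u=\frac{\phi^2}{W}.
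$$

A moving graph has normal velocity $\phi\rho_t/W$. So, up to reparametrization, (2) is

$$
\rho_t=\operatorname{div}\frac{\nabla\rho}{W}+\frac{n\phi'}{\phi}\,\frac qW. \tag{3}
$$

The coefficient matrix of $\nabla^2\rho$ in (3) is

$$
a^{ij}=W^{-1}\big(\sigma^{ij}-W^{-2}\rho^i\rho^j\big),
$$

which is positive definite because $q<W^2$. Let $\rho$ be the maximal solution given by the Fact, defined for $t\in[0,T)$.

Multiply (3) by $\phi^n$. Since $v_t=\phi^n\rho_t$ and $\nabla v=\phi^n\nabla\rho$, we obtain

$$
v_t=\operatorname{div}\frac{\nabla v}{W}. \tag{4}
$$

Regard (4) as a linear equation for $v$. By the maximum principle, $v$ stays between its initial extremes. Hence $\rho$ stays in the compact interval $J=[\min\rho_0,\max\rho_0]\subset I$.

### Step 2. The maximum of $W$ does not increase

Write (3) as

$$
W\rho_t=\Delta\rho-\frac{\langle\nabla\rho,\nabla W\rangle}{W}+n\frac{\phi'}{\phi}\,q. \tag{5}
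$$

At a point where $\nabla W=0$ we have $\nabla q=-2\phi\phi'\nabla\rho$, and

$$
\begin{aligned}
W\phi\phi'\rho_t&=\phi\phi'\Delta\rho+n\phi'^2q,\\
W\langle\nabla\rho,\nabla\rho_t\rangle&=\langle\nabla\rho,\nabla\Delta\rho\rangle-W^{-1}\nabla^2W(\nabla\rho,\nabla\rho)+n(\phi'/\phi)'q^2-2n\phi'^2q,\\
W\Delta W&=\phi\phi'\Delta\rho+(\phi\phi')'q+\langle\nabla\rho,\nabla\Delta\rho\rangle+|\nabla^2\rho|^2+(n-1)q.
\end{aligned}
\tag{6}
$$

The first line is (5) multiplied by $\phi\phi'$. The second is (5) differentiated along $\nabla\rho$. The third is $\frac12\Delta$ applied to $W^2=\phi^2+q$, using Bochner's formula on $\mathbb S^n$.

Add the first two lines and subtract the third. Using $WW_t=\phi\phi'\rho_t+\langle\nabla\rho,\nabla\rho_t\rangle$ and (1), we find that wherever $\nabla W=0$,

$$
W^2\big(W_t-a^{ij}\nabla_i\nabla_jW\big)=-|\nabla^2\rho|^2-\big(n-2+(n+2)\phi'^2\big)\,q-\frac{n\,q^2}{\phi^2}\ \le\ 0. \tag{7}
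$$

Fix $\varepsilon>0$ and $T'<T$. Suppose $W-\varepsilon t$ attained its maximum over $\mathbb S^n\times[0,T']$ at a positive time. At that point $\nabla W=0$, $\nabla^2W\le0$ and $W_t\ge\varepsilon$, which contradicts (7). Letting $\varepsilon\to0$ gives

$$
W\le W_0:=\max W(\cdot,0)\qquad\text{on }\mathbb S^n\times[0,T).
$$

Thus $\rho\in J$ and $|\nabla\rho|\le W_0$. By the Fact, $T=\infty$ and each derivative of $\rho$, hence of $v$, is bounded uniformly in time.

### Step 3. Convergence

By (4), the mean value $\bar v$ of $v$ is constant in time. Put $z=v-\bar v$. The first nonzero eigenvalue of $\mathbb S^n$ is $n$, so the Poincaré inequality gives

$$
\frac{d}{dt}\int z^2=-2\int\frac{|\nabla z|^2}{W}\le-\frac{2n}{W_0}\int z^2. \tag{8}
$$

Hence $\|z\|_{L^2}\le Ce^{-nt/W_0}$. By the derivative bounds of Step 2, for every integer $m\ge0$,

$$
\|z\|_{H^m}^2:=\int z\,(1-\Delta)^mz\le C_m\|z\|_{L^2}.
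$$

The Sobolev embedding now gives $\|z\|_{C^k}\le C_ke^{-\alpha t}$ for every $k$, with $\alpha=n/(2W_0)$.

Define $r_\infty\in J$ by $\int_0^{r_\infty}\phi(r)^n\,dr=\bar v$. Since $\rho$ is a smooth function of $v$, the same estimates hold for $\rho-r_\infty$.

It remains to recover the parametrization in (2). Let $\xi_t$ be the flow on $\mathbb S^n$ of the vector field $Y=-\rho_t\nabla\rho/W^2$, with $\xi_0=\mathrm{id}$, and set $X(p,t)=\big(\rho(\xi_t(p),t),\,\xi_t(p)\big)$. Then

$$
\partial_tX=\frac{\phi^2\rho_t}{W^2}\,\partial_r-\frac{\rho_t\nabla\rho}{W^2}=\frac{\phi\rho_t}{W}\,\nu=(n\phi'-uH)\,\nu .
$$

The field $Y$ decays exponentially in every $C^k$. By Gronwall's inequality, the derivatives of $\xi_t$ stay bounded. So $\xi_t$ and $X(\cdot,t)$ also converge exponentially in every $C^k$. This proves Theorem 1. ∎

## 4. Two by-products

### The sharp rate

**Proposition 2.** *Theorem 1 holds with $\alpha=n/\phi(r_\infty)$.*

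*Proof.* By Theorem 1, $1/W\ge1/\phi(r_\infty)-Ce^{-ct}$ for some $c>0$. Use this in (8) in place of $1/W\ge1/W_0$. The error is integrable in time, so $\|z\|_{L^2}\le Ce^{-nt/\phi(r_\infty)}$.

The function $z$ solves the linear, uniformly parabolic equation $z_t=\operatorname{div}(\nabla z/W)$, and each derivative of $1/W$ is bounded. The interior estimates for linear equations [LSU, Chapters III–IV] give

$$
\|z(\cdot,t)\|_{C^k}\le C_k\|z\|_{L^2(\mathbb S^n\times[t-1,t])}\qquad(t\ge1),
$$

and the claim follows. ∎

This rate cannot be improved in general. In $\mathbb R^{n+1}$, a sphere with radius $R$ and centre $y$ has $n-uH=-\frac nR\langle y,\nu\rangle$. So for $0<|y_0|<R$, the spheres of radius $R$ centred at $e^{-nt/R}y_0$ form a solution, and $\|\rho-R\|_{C^0}=|y_0|e^{-nt/R}$.

### Warped products

**Proposition 3.** *Let $(B^n,\sigma)$ be closed and connected, with $n\ge1$ and first nonzero eigenvalue $\lambda_1$. Let $\phi>0$ be smooth on an open interval $I$, and put $\kappa=\phi'^2-\phi\phi''$. Let $\rho_0:B\to I$ be smooth, with range $J$. Assume one of the following:*

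- *(i) $\kappa>0$ on $J$;*
- *(ii) $\kappa\ge0$ on $J$ and $\operatorname{Ric}_\sigma\ge0$.*

*Then the flow (2) in $(I\times B,\ dr^2+\phi^2\sigma)$ starting at the graph of $\rho_0$ exists for all time. Moreover, for some $r_\infty\in J$ and every $k$,*

$$
\|\rho(\cdot,t)-r_\infty\|_{C^k(B)}\le C_ke^{-\lambda_1t/\phi(r_\infty)}.
$$

*Proof.* Define $v$ by integrating $\phi^n$ from any fixed point of $I$. Step 1 is unchanged.

In (6), the term $(n-1)q$ becomes $\operatorname{Ric}(\nabla\rho,\nabla\rho)$. In place of (1) we have $(\phi'/\phi)'=-\kappa/\phi^2$ and $(\phi\phi')'=2\phi'^2-\kappa$. So wherever $\nabla W=0$,

$$
W^2\big(W_t-a^{ij}\nabla_i\nabla_jW\big)=-|\nabla^2\rho|^2-(n+2)\phi'^2q-\operatorname{Ric}(\nabla\rho,\nabla\rho)+\kappa q-\frac{n\kappa q^2}{\phi^2}.
$$

Under either hypothesis there is $\Lambda\ge0$ with $\operatorname{Ric}\ge-\Lambda\kappa(r)\sigma$ for all $r\in J$. The right side is then at most $\kappa q\,(\Lambda+1-nq/\phi^2)$. This is nonpositive whenever

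$$
W\ge W_1:=\sqrt{1+\tfrac{\Lambda+1}{n}}\;\max_J\phi .
$$

The maximum principle argument of Step 2 therefore gives $W\le\max(W_0,W_1)$. The Fact, Step 3 and Proposition 2 now apply, with $\lambda_1$ in place of $n$ in the Poincaré inequality. ∎

Case (ii) contains the convergence theorem [GLW, Theorem 1.1]. It also contains [C, Theorem 1.1] for curves, and gives an exponential rate there. Case (i) needs no curvature hypothesis on $B$, because the decay comes from the spectral gap rather than from the Ricci term in Bochner's formula.
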